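# Vibrational, rotational and chaotic motion of a Rydberg hydrogen atom near a topologically insulating surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a classical hydrogen atom that interacts with its image charges and image monopoles in a planar topological insulator, without assuming that the interaction is weak. For $l_z=0$ and every energy below the ionization threshold, we prove that there is a global surface of section, that the outward vibration is linearly stable, and that rotational periodic orbits exist. As the threshold is approached, the number of rotational orbits grows without bound and the inward vibration changes stability infinitely often. Just above the threshold the motion is chaotic for every material, including ordinary dielectrics and metals. We deduce that the physical magnetoelectric polarizability $\theta=\pi$ of TlBiSe$_2$ already turns some vibrational orbits into rotational ones. Such a transition had been found only numerically, for $\theta\approx433\pi$.

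## Introduction

A Rydberg atom facing a wall is a basic example of a perturbed Kepler problem. For a metal, the image-charge model has been explored through numerical orbits and perturbation theory [1–4]. These studies find vibrational and rotational regions when the atom is far away, and irregular motion when it is close.

Near a topological insulator (TI), each charge also induces an image magnetic monopole [5], whose strength depends on the topological magnetoelectric polarizability (TMEP) $\theta$. Martín-Ruiz and Chan-López [6] computed Poincaré sections of this system. They found a rotational–vibrational transition on raising $\theta$ from $0$ to about $433\pi$, and argued from KAM theory that $\theta=\pi$ does not significantly change the character of the orbits. The quantum level shifts were later calculated in [7].

Here we treat the model of [6] analytically. Theorem 1 describes the phase space at all energies below the threshold. Theorem 2 gives an infinite cascade of stability changes and, to our knowledge, the first proof of chaos for this model or its metallic limit. Theorem 3 gives transitions at $\theta=\pi$.

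The general mechanisms behind Theorem 2 are known: see Churchill, Pecelli and Rod [8] for cascades, and [9–11] for chaos near a saddle-center loop. They require a certain reflection coefficient to be nonzero, which fails in the Stark problem, for example. Our main step is to prove that it is nonzero for every material.

## Rydberg hydrogen atom near a TI surface

### Image charges and monopoles

For permittivity $\varepsilon\ge1$ and permeability $\mu>0$, the image strengths [5,6] can be written as

$$\kappa=\frac{\varepsilon_*-1}{\varepsilon_*+1},\qquad g=\frac{2\tilde\alpha}{(1+1/\mu)(\varepsilon_*+1)},\qquad \varepsilon_*=\varepsilon+\frac{\tilde\alpha^2}{1+1/\mu},\tag{1}$$

where $\tilde\alpha=\alpha\theta/\pi$ and $\alpha\simeq1/137$. It follows that $g^2\le2\kappa(1-\kappa)$.

### Hamiltonian

We measure lengths in units of the nucleus–surface distance $b$. For $l_z=0$, the scaled Hamiltonian of [6] is

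$$H=\frac{p_\rho^2+p_z^2}{2}-\frac1r+\frac{\kappa}{R}-\frac{\kappa}{4(1+z)}+\frac{\gamma^2}{2\rho^2}\Big(1-\frac{z+2}{R}\Big)^2=\xi .\tag{2}$$

Here $r^2=\rho^2+z^2$, $R^2=\rho^2+(z+2)^2$ and $\gamma=g/\sqrt b$, and $\rho$ takes both signs. Throughout we assume

$$0<\kappa\le1,\qquad \delta\equiv\gamma^2/\kappa\le1/100 .$$

Since $\delta\le2/b$, this covers every $\varepsilon$, $\mu$ and $\theta$ with $\kappa>0$ once $b\ge200$ a.u. Restoring the Gaussian factor $1/c$ in the magnetic coupling only lowers $\delta$. A metal has $\kappa=1$ and $\gamma=0$.

## Classical dynamics of the atomic electron

### Regularization and threshold

We use Euler's elliptic coordinates, with foci at the nucleus and its image:

$$1+z+i\rho=\cosh(u+iv),\qquad X=\cosh u,\qquad y=\cos v,\qquad dt=(X^2-y^2)\,d\sigma .$$

Primes denote $d/d\sigma$. The motion at energy $\xi$ is the zero level of $\frac12(p_u^2+p_v^2)+V$, where $V=V_0+V_m$ and

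$$V_0=-\xi(X^2-y^2)-(X+y)+\kappa(X-y)-\frac\kappa4\Big(\frac Xy-\frac yX\Big),$$

$$V_m=\frac{\gamma^2}{2}\,\frac{X-y}{X+y}\,\frac{X-1}{X+1}\,\frac{1-y}{1+y}.\tag{3}$$

A phase point and its negative represent the same physical state. The lines $u=0$ and $v=0$ are the negative and positive $z$ axes. They carry the *inward* and *outward* axial orbits.

The ionization saddle lies at $u=0$, $y=a$, and has energy $\xi_c$, where

$$\kappa=\frac{4a^2(1+a)^2}{D},\qquad \xi_c=-\frac{1+2a-7a^2}{D},\qquad D=(1-a)^3(1+3a).$$

The function $\kappa(a)$ increases and $\kappa(0.307)>1$, so $a<0.307$. Moreover

$$\frac{d\xi_c}{d\kappa}=-\frac{1-3a}{4a(1+a)}<0,\qquad \xi_c<-1.\tag{4}$$

With $\eta=\xi_c-\xi$, the inward orbit obeys

$$v'^2=(y-a)^2\,\Gamma(y)-2\eta(1-y^2),\qquad \Gamma=\frac{2}{Dy}\big[(1-a)(1+3a)(1+y)+4a^2(1-y)\big].\tag{5}$$

The function $\Gamma$ is decreasing, and the saddle exponent is $\lambda=[(1-a^2)\Gamma(a)]^{1/2}$. Small displacements from the inward orbit satisfy

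$$u''+qu=0,\qquad q=-2\xi-1+\kappa-\frac\kappa4\Big(y+\frac1y\Big)+\frac{\gamma^2}{4}\Big(\frac{1-y}{1+y}\Big)^2 .\tag{6}$$

With $p=1/y$ and $J=y^2/(1+y)^4\le1/16$, we have

$$\frac{dq}{dp}=-\frac\kappa4(1-y^2)(1-4\delta J)\le0.\tag{7}$$

At $\xi=\xi_c$, the coefficient $q$ therefore falls from $q_0=q(1)$ to $k^2=q(a)$, where

$$q_0=\frac{(1+a)(1+5a)}{(1-a)(1+3a)},\qquad \frac{q_0}{k^2}\le\frac{1+5a}{1+4a-a^2}<1.19 .\tag{8}$$

The first inequality is an equality when $\gamma=0$.

We place the collision at $\sigma=0$ and the turning point at $\sigma_*$. Let $u_e$ and $u_o$ solve (6) with initial data $(1,0)$ and $(0,1)$, and set

$$P=u_eu_o,\qquad E=u_e'u_o'+qP,\qquad\text{so that}\qquad E'=q'P,\quad P''=2E-4qP.\tag{9}$$

The polar angles $\phi_e,\phi_o$ of the vectors $(u,-u'/\sqrt q)$ satisfy $|\phi'-\sqrt q|\le|q'|/4q$. By (5), $\sigma_*=(2\lambda)^{-1}\ln(1/\eta)+O(1)$ and $\int_0^{\sigma_*}|\sqrt q-k|\,d\sigma=O(1)$. Hence

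$$\phi_{e,o}(\sigma_*)=\frac{k}{2\lambda}\ln\frac1\eta+O(1)\qquad(\eta\to0^+).\tag{10}$$

We use the following facts about an even Hill equation of period $2\sigma_*$ [12]. Its monodromy has trace $\Delta=2P'(\sigma_*)$. The orbit is elliptic (linearly stable) if $|\Delta|<2$ and hyperbolic if $|\Delta|>2$. The band edges are the eigenvalues of $-d^2/d\sigma^2-q$ on $[0,\sigma_*]$ with Dirichlet or Neumann ends. By the min–max principle, each of these conditions implies $|\Delta|<2$:

- **(H1)** Both mixed problems have a negative lowest eigenvalue, and $\sigma_*^2\max q<\pi^2$.
- **(H2)** $\pi<\sigma_*\sqrt q<3\pi/2$ throughout.

### Phase space structure

We call an orbit *rotational* if it always crosses the positive $z$ axis in the same sense, that is, with one sign of $up_v$. A *vibrational island* is a neighbourhood of an axial orbit bounded by an invariant torus.

**Theorem 1.** *Let $\xi<\xi_c$, and consider the bound component $y>a$ of the energy surface.*

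*(a) The disc $u=0$, $p_u>0$ is a global surface of section.*

*(b) The outward orbit is elliptic. Except at a discrete set of energies, every elliptic axial orbit lies in arbitrarily thin vibrational islands.*

*(c) There are rotational periodic orbits $\mathcal R_0,\dots,\mathcal R_{N-1}$, where $N\ge1$ and*

$$N=\frac{k}{2\pi\lambda}\ln\frac{1}{\xi_c-\xi}+O(1).$$

*In one period, $\mathcal R_n$ winds once around the nucleus and crosses the negative $z$ axis $2n+1$ times.*

*Proof of (a).* The term $V_m$ is nonnegative, nondecreasing in $X$ and nonincreasing in $y$. For $y\ge a$,

$$\partial_XV\ge\partial_XV_0\ge-2\xi_c-1+\kappa-\tfrac\kappa4(a+1/a)=k^2|_{\gamma=0}>0 .$$

Thus $V_0(X,a)\ge V_0(1,a)>0$, and the bound component is compact. Since $V_0$ is concave in $y$, it follows that $\partial_yV<0$ wherever $y>a$ and $V\le0$.

The equations of motion therefore read $u''=-\omega_u^2u$ and $v''=-\omega_v^2v$, with continuous, strictly positive coefficients. The polar angle $\Theta$ of $(u,-p_u)$ obeys

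$$\Theta'=\sin^2\Theta+\omega_u^2\cos^2\Theta ,\tag{11}$$

so its speed is bounded below. The same holds for $v$. Hence every orbit except the inward one, which bounds the disc, crosses the disc transversally at bounded intervals.

*Proof of (b).* On either axis, transverse displacements obey $\ddot\rho+Q\rho=0$, with

$$Q=\frac1{|z|^3}-\frac{\kappa}{(2+z)^3}+Q_m,\qquad Q_m=\frac{\gamma^2}{4(2+z)^4}.$$

If $U$ is the potential on the axis, then $z$ and $z\dot z$ solve the same equation with $Q$ replaced by $Q_0=U_z/z$ and $Q_1=U_{zz}+3U_z/z$, respectively. One finds

$$Q-Q_0=Z+Q_m,\qquad Q-Q_1=3Z+\frac{\kappa}{2(1+z)^3}+Q_m,\qquad Z=\frac{\kappa(4+2z-z^2)}{4(1+z)^2(2+z)^3}.\tag{12}$$

Both differences are positive, because $U(1)>-1>\xi$ forces $|z|<1$.

The passage to regularized variables preserves these inequalities. Up to constants, it turns $z$ and $z\dot z$ into $\tanh(u/2)$ and its derivative on the outward orbit, and into $\tan(v/2)$ and its derivative on the inward one. These functions are positive on $(0,\sigma_*)$ and satisfy the two mixed boundary conditions. So both mixed problems have a negative lowest eigenvalue.

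Put $m=-2\xi+\kappa/2>2$. On the outward orbit the transverse coefficient is

$$q_+=m+1-\frac{\kappa(X-1)^2}{4X}+\frac{\gamma^2(X-1)^2}{4(X+1)^2}\le m+1 .$$

Also $\omega_u^2\ge m-1$ there, so $\sigma_*^2\le\pi^2/[4(m-1)]$. Hence $\sigma_*^2\max q_+<3\pi^2/4$, and (H1) applies.

For the islands we use Moser's twist theorem [13]. An elliptic fixed point of an analytic area-preserving map is enclosed by arbitrarily small invariant curves if it has no resonance of order $\le4$ and its first Birkhoff coefficient $\tau$ is nonzero. The conclusion is locally uniform in parameters.

For each axial orbit, $\Delta$ is analytic in $\xi<\xi_c$. The quantity $\tau^2$ is a rational function of the 3-jet of the return map, so it is meromorphic in $\xi$. It therefore suffices to show that $\Delta$ is not constant and $\tau\not\equiv0$, which we check as $\xi\to-\infty$.

In that limit the perturbation is, up to a constant,

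$$-\tfrac{\kappa}{16}\big[(1-\delta/8)\rho^2+2z^2\big]+O(r^3),$$

a generalized van der Waals potential [14]. Kepler orbits of a given size form the sphere $A_z^2+A_\rho^2+L^2=1$ of normalized Runge–Lenz vector and angular momentum. Its poles $A_z=\pm1$ are the axial orbits. Up to a common factor, $\langle z^2\rangle=5A_z^2+L^2$ and $\langle\rho^2\rangle=5A_\rho^2+L^2$. The averaged Hamiltonian is thus, up to constants,

$$h=m_1A_\rho^2+m_2L^2,\qquad m_1=5+5\delta/8,\quad m_2=7+\delta/8 .$$

In equal-area coordinates at either pole,

$$h=(m_1x_1^2+m_2x_2^2)\big[1-(x_1^2+x_2^2)/4\big].$$

This is an elliptic point whose quartic part has nonzero mean, so it has nonzero twist. By first-order averaging, the return map differs from the identity, to leading order in $C^3$, by a small nonzero multiple of the vector field of $h$. At low energy, then, both orbits are elliptic, $|\Delta|\to2$ and $\tau\ne0$.

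*Proof of (c).* We use Birkhoff's shooting method [15]. Start at $v=0$, $u=u_0>0$, $p_u=0$, $p_v>0$. Let $\hat\Theta(u_0,\xi)$ be the value of $\Theta$ at the first zero of $p_v$, with $\Theta(0)=0$. This zero is transversal by (a). So $\hat\Theta$ is continuous and extends to both ends of the range of $u_0$.

At $u_0=0$, $\hat\Theta$ is the polar angle of $(u_e,-u_e')$ at $\sigma_*$. Since $Q>Q_1$, Sturm's theorem makes $u_e$ vanish before $\sigma_*$, so $\hat\Theta>\pi/2$.

At the other end we start from the turning point of the outward orbit. The inequality $Q>Q_1$ now makes the linearized $p_v$ vanish before the collision, so $\hat\Theta<\pi/2$.

Hence $\hat\Theta$ takes every value $(n+\frac12)\pi$ below $\hat\Theta(0,\xi)$. Each such orbit meets both half-axes perpendicularly, and reflection in the $z$ axis closes it into $\mathcal R_n$. The number $N$ of these values is the number of zeros of $u_e$ in $(0,\sigma_*)$, which (10) gives. ∎

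### The orbit at threshold

At $\xi=\xi_c$ the inward orbit is homoclinic to the saddle. Write $E_e$, $E_o$ and $E_\infty$ for the limits of $u_e'^2+qu_e^2$, $u_o'^2+qu_o^2$ and $E$ as $\sigma\to+\infty$. The Wronskian gives $E_eE_o-E_\infty^2=k^2$. Equation (6) is reflectionless exactly when $E_\infty=0$.

**Lemma.** $E_\infty\neq0$.

*Proof.* Suppose that $E_\infty=0$. We derive a family of vanishing integrals and show that one of them is negative.

*Step 1: the integrals.* For smooth $f(y)$, (9) gives an identity of Ermakov–Lewis type [16]:

$$\big(fE-\tfrac12f'P'+\tfrac12f''P\big)'=\tfrac12(f'''+4qf'+2q'f)P .$$

The bracket on the left vanishes at $\sigma=0$ and tends to $f(a)E_\infty=0$. For $f=1/s$ with $s=1+y$, the chain rule gives

$$f'''+4qf'+2q'f=y's\Big[2\,\partial_y\frac{q}{s^2}-\frac12\partial_y^2\frac{y'^2}{s^3}\Big],$$

where, by (3),

$$y'^2=(1-y^2)\Big[2\xi(1-y^2)+2(1+y)-2\kappa(1-y)+\frac{\kappa(1-y^2)}{2y}\Big].$$

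The terms from $\xi$ and from the nucleus cancel. What remains is $\frac\kappa2(1-y^2)\,G\,p'$, with

$$G=p-24J+2\delta J\,\frac{3-y}{1+y}.$$

Adding a constant $w_1$ to $f$ and using (7), we obtain, for every $w_1$,

$$\int_1^{1/a}(1-y^2)\,F\,P\,dp=0,\qquad F=G-w_1(1-4\delta J).\tag{13}$$

*Step 2: amplitude and phase.* Let $\chi=c\,u_e+iu_o/c$ with $c^4=E_o/E_e$. For every real solution $u=\mathrm{Re}(e^{i\vartheta}\chi)$, the quantity $u^2+u'^2/q$ increases to $1/k$. Hence $|\chi|^2\le1/k$ and $|\chi'|^2\le q_0/k$.

Write $\chi=\sqrt B\,e^{i\phi}$ with $\phi(0)=0$. The Wronskian gives $|\chi||\chi'|\ge1$, and so

$$\phi'=1/B,\qquad k/q_0\le B\le1/k,\qquad P=\tfrac12B\sin2\phi .\tag{14}$$

Let $y_1=1/p_1$ be the point where $\phi=\pi/2$. It is the first zero of $u_e$.

*Step 3: locating $y_1$.* Put $y_a=2a/(1+a)<0.47$. Insert in (5) the bounds

$$\frac{(y-a)^2}{y}=(1-a^2)(y-y_a)+\frac{a^2(1-y)^2}{y}\ge(1-a^2)(y-y_a),\qquad y\Gamma\ge\frac{2(1+y)}{(1-a)^2}.$$

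The time needed to reach $y_a$ is then at most

$$\sqrt{\frac{1-a}{2(1+a)}}\int_{y_a}^1\frac{dy}{(1+y)\sqrt{(1-y)(y-y_a)}}=\frac\pi2\sqrt{\frac{1-a}{1+3a}}\le\frac{\pi}{2\sqrt{q_0}} .$$

The last step is $(1+a)(1+5a)\le(1+3a)^2$. By Sturm's theorem $u_e$ has no zero up to this time, so $y_1<y_a$.

*Step 4: decay beyond $y_1$.* Let $\psi=2\phi-\pi$ and $x=(1/a-p)/(1/a-p_1)$. Then $x$ falls from $1$ to $0$ as $\psi$ runs over $[0,\infty)$. By (5),

$$(x'/x)^2=a^2(1-y^2)\Gamma/y^2 .$$

This decreases in $y$, and at $y_a$ it equals $(1+6a+13a^2)/[4a(1-a)]$. Equations (8) and (14) now give

$$\Big(\frac{d\ln x}{d\psi}\Big)^2\ge\frac1{1.19}\Big[\frac{1+3a}{16a}+\frac{a(1+3a)}{2(1+a)(1+5a)}\Big].$$

The bracket is at least $7/16$. For $a\le1/4$ its first term suffices, and for $1/4\le a<0.307$ its two terms are at least $0.39$ and $0.06$. Therefore

$$-\frac{d\ln x}{d\psi}\ge\nu\equiv\frac35 .\tag{15}$$

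*Step 5: the weight.* We have $J_p=-2y^3(1-y)/(1+y)^5$, so $p|J_p|\le1/8$. Put $S=1-24J_p\ge1$. Then $|G_p-S|\le\delta$ and $|G|\le1.01p$.

The function $w=G/(1-4\delta J)$ therefore satisfies $|w|\le2p$ and

$$(1-4\delta J)^2w_p\ge(1-\delta)(1-\delta/4)-\delta>0 .$$

Choose $w_1=w(p_1)$. Then $F$ has the sign of $p-p_1$, and $|F_p-S|\le2\delta$ for $p\ge p_1$.

For $y\le1/2$ the function $S$ decreases with $p$. So $F/(p-p_1)$ lies within $2\delta$ of the mean of $S$ over $[p_1,p]$, and this mean is at least $1$ and decreasing. Hence the positive weight $W=(1-y^2)BF/(p-p_1)$ obeys

$$\frac{\sup_{\psi\ge\pi}W}{\inf_{0<\psi\le\pi}W}\le\frac{1}{1-0.47^2}\times1.19\times\frac{1.02}{0.98}<1.62 .\tag{16}$$

*Step 6: the sign.* For $1<p<p_1$ we have $FP<0$. The rest of (13) is a negative multiple of

$$T=\int_0^\infty W\,(1-x)\Big(-\frac{dx}{d\psi}\Big)\sin\psi\,d\psi .$$

Let $x_\pi$ be the value of $x$ at $\psi=\pi$. On $[0,\pi]$, (15) gives $1-x\ge1-e^{-\nu\psi}$ and $-dx/d\psi\ge\nu x_\pi e^{\nu(\pi-\psi)}$. This interval thus contributes at least

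$$x_\pi\,\nu\Big[\frac{e^{\nu\pi}+1}{1+\nu^2}-\frac{e^{\nu\pi}+e^{-\nu\pi}}{1+4\nu^2}\Big]\inf_{\psi\le\pi}W>1.68\,x_\pi\inf_{\psi\le\pi}W .$$

The interval $\psi\ge\pi$ contributes at least $-x_\pi\sup_{\psi\ge\pi}W$. By (16), $T>0$. The integral in (13) is therefore negative, which is a contradiction. ∎

### Cascade and chaos

**Theorem 2.** *(a) As $\xi\uparrow\xi_c$, the inward orbit passes through infinitely many elliptic and hyperbolic energy intervals.*

*(b) For every sufficiently small $\xi-\xi_c>0$, the Lyapunov periodic orbit at the saddle has four transverse homoclinic orbits. The energy level therefore contains a horseshoe of non-ionizing orbits with positive topological entropy. At each such energy this persists for sufficiently small $l_z\ne0$.*

*Proof of (a).* Expressing the Wronskian, $E$ and $P'$ through the angles $\phi_{e,o}$ gives

$$\Delta=-2\sqrt{1+E^2/q}\;\sin(\phi_e+\phi_o)\qquad\text{at }\sigma=\sigma_* .$$

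As $\eta\to0$, the function $P$ stays uniformly bounded, because $q$ is monotone and at least $k^2$. The variation of $q$ after a large fixed time is uniformly small. Hence $E(\sigma_*)=\int_0^{\sigma_*}q'P\,d\sigma\to E_\infty$.

By the Lemma, the amplitude of $\Delta$ tends to a limit larger than $2$. By (10), its phase is unbounded, and it is continuous in $\xi$. This proves (a).

*Proof of (b).* We adapt Lerman's argument [9] to the regularized flow. Near the saddle there are analytic coordinates in which $H$ depends only on $x_1y_1$ and $I_2=(x_2^2+y_2^2)/2$ [17]. Take a small disc on which $x_1=0$ and $y_1$ is constant, centred on the incoming axial orbit. Its circles of constant $I_2$ lie on the stable manifolds of the Lyapunov orbits, whose energies satisfy $\xi-\xi_c\sim\text{const}\cdot I_2$.

Follow each point of the disc backwards, at its own energy, until $v=0$. This defines a smooth map to the $(u,p_u)$ plane. The energy varies only to second order, so the derivative of this map at the centre is governed by (6). After rescaling by $\text{const}\cdot(\xi-\xi_c)^{-1/2}$, the trace of the stable manifold thus converges in $C^1$ to the ellipse

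$$E_eu^2+2E_\infty u\,p_u+E_op_u^2=1 .$$

By reversibility, the trace of the unstable manifold is its mirror image under $p_u\to-p_u$. Since $E_\infty\neq0$, the two ellipses cross transversally at four points. The crossings persist, and the Smale–Birkhoff theorem [18] gives the horseshoe.

For scaled angular momentum $l_z=l$, the regularized Hamiltonian gains

$$\tfrac12l^2\big(\sinh^{-2}u+\sin^{-2}v\big)\pm l\gamma\,\frac{X-y}{(X+1)(1+y)} .$$

Regard $u$ and $v$ as radii in two planes, each with angular momentum $l$. This absorbs the singular part $\frac12l^2(u^{-2}+v^{-2})$, and the remainder is smooth. The reduced system then depends smoothly on $l$ away from the invariant sets $u=p_u=0$ and $v=p_v=0$. The Lyapunov orbit and its homoclinic orbits avoid those sets, so they persist. ∎

## Tuning the dynamics with the TMEP

As in [6], we switch on $\theta$ while keeping the energy, the initial position and $p_u$ fixed. By (1) and (4), this lowers the threshold.

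**Theorem 3.** *Fix $\varepsilon>1$, $\mu>0$, $b\ge200$ and any $\theta\neq0$. Put $\xi_*=\xi_c(\theta)<\xi_c(0)$.*

*(a) On infinitely many energy intervals accumulating at $\xi_*$, the inward orbit is elliptic for one of the TMEP values $0$ and $\theta$, and hyperbolic for the other.*

*(b) Suppose that at zero TMEP the inward orbit is elliptic at energy $\xi_*$. Then, at energies arbitrarily close to $\xi_*$, there are initial conditions with the following behaviour. At zero TMEP the electron stays forever in a vibrational island and reverses its sense of circulation infinitely often. At TMEP $\theta$ it follows a rotational periodic orbit.*

*(c) The hypothesis of (b) holds for TlBiSe$_2$, with the values $\varepsilon=4$, $\mu=1$, $\theta=\pi$ used in [6].*

*Proof of (a).* At zero TMEP, $\Delta$ is analytic and nonconstant near $\xi_*$. So $|\Delta|-2$ has a fixed nonzero sign on some interval $(\xi_1,\xi_*)$. At TMEP $\theta$ it takes both signs infinitely often on that interval, by Theorem 2(a).

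*Proof of (b).* By Theorem 1(b), we can choose $\xi_1$ so that the twist theorem applies at zero TMEP throughout $(\xi_1,\xi_*)$. At TMEP $\theta$, $\hat\Theta(0,\xi)\to\infty$ as $\xi\uparrow\xi_*$. Choose a compact subinterval on which $\hat\Theta(0,\xi)$ takes values on both sides of some $(n+\frac12)\pi$. For every small $u_0>0$, continuity gives an energy in it with $\hat\Theta(u_0,\xi)=(n+\frac12)\pi$. The corresponding orbit is rotational and periodic.

At zero TMEP, the same initial condition lies in a thin island, because the twist theorem is uniform on the subinterval. Between successive crossings of $v=0$, the vector $(u,p_u)\,\mathrm{sgn}\,p_v$ evolves to first order by minus the monodromy matrix. This matrix is elliptic, so in a thin island the vector cannot remain in a half-plane. Hence $up_v$ changes sign infinitely often.

*Proof of (c).* At zero TMEP, $\kappa=3/5$ and $a=0.26070$. Equations (1) and (4) give $\eta=\xi_c(0)-\xi_*=3.53\times10^{-7}$. By (5), the turning point is $y_t=a+d$ with $1.8\times10^{-4}<d<1.9\times10^{-4}$. On $[y_t,1]$ we have

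$$1.88<q<2.21,\qquad 1.91^2\le\frac{y\Gamma}{1+y}\le2.03^2,$$

$$(y-a)(y-y_t)\,\Gamma\le v'^2\le(y-a)^2\,\Gamma .$$

The lower bound on $v'^2$ holds because $(y-a)\Gamma$ is increasing.

Let $j(y)=\sqrt y/[(1+y)\sqrt{1-y}]$, $s_0=\sqrt{(1-a)/a}$ and $s_t=\sqrt{(1-y_t)/y_t}$. Then

$$I=\int_{y_t}^1\frac{j\,dy}{y-a}=\frac1{1+a}\Big[\frac1{s_0}\ln\frac{s_0+s_t}{s_0-s_t}+\sqrt2\arctan\frac{s_t}{\sqrt2}\Big]\in(4.88,\,4.93).$$

Thus $\sigma_*\ge I/2.03>2.4$.

For an upper bound, replace $y-a$ in $I$ by $\sqrt{(y-a)(y-y_t)}$. On $y\le\frac12$, where $j\le\frac23$, this adds at most $\frac23\ln4$. On $y\ge\frac12$ it adds at most $10^{-3}I$. Hence $\sigma_*<5.86/1.91<3.1$.

Therefore $3.29<\sigma_*\sqrt q<4.61$, and (H2) applies. ∎

## Conclusions

We have established the vibrational and rotational structures of the image model without a small parameter, up to the ionization threshold. At the threshold, the axial orbit is never reflectionless. This one fact produces both the cascade below the threshold and the chaos above it. It follows that a vibrational–rotational transition does not require a large TMEP: $\theta=\pi$ suffices for TlBiSe$_2$.

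These results have three limitations.

- The transitions of Theorem 3 occur near the threshold, which $\theta=\pi$ shifts by only $3.5\times10^{-7}$, and the new rotational orbits are thin loops. This energy scale is far below the quantum level spacing, so the theorem concerns the classical model.
- The transitions are not a unique signature of topology. The proofs also hold for $\gamma=0$, so raising the permittivity of an ordinary dielectric from $\varepsilon$ to $\varepsilon_*$ causes transitions of the same kind.
- We have not determined the stability of the orbits $\mathcal R_n$, nor treated large $l_z$.
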